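\documentclass{amsart}
\usepackage{amssymb,mathtools,mathrsfs,booktabs,enumerate}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathscr F}
\newcommand{\G}{\mathscr G}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\bA}{\mathbf A}
\newcommand{\bV}{\mathbf V}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\data}{\mathcal D}
\newcommand{\Osc}{\operatorname{Osc}}
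\newcommand{\eps}{\varepsilon}

\begin{document}

\title[De Giorgi--Nash--Moser estimates generated by noise]{De Giorgi--Nash--Moser estimates generated by transport noise: degenerate SPDE\lowercase{s} under H\"ormander's condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that transport noise can take the place of ellipticity in the De Giorgi--Nash--Moser theorem. We consider divergence form SPDEs on the torus whose diffusion has bounded measurable coefficients and acts only along some vector fields, possibly a single one. If these fields and their brackets with each other, with the drift and with a smooth transport noise span all directions, then every weak solution is H\"older continuous, with a deterministic exponent and with moment bounds. A further, merely bounded, transport noise is allowed in the diffusive directions. For analytic vector fields the bracket condition is also necessary for the estimate.

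The proof transfers a conditional gradient bound from a smooth model equation to the rough equation, by measuring oscillations in $L^p$ for large $p$. As an application we obtain global H\"older continuous solutions of degenerate quasilinear SPDEs with nonlinear gradient noise.
\end{abstract}

\maketitle

\section{Introduction}

Two classical theorems explain why solutions of parabolic equations are continuous. The theorem of De Giorgi, Nash and Moser \cite{DeG,Nash,Moser} allows bounded measurable coefficients, but needs diffusion in every direction. H\"ormander's theorem \cite{Ho} recovers missing directions from commutators, but needs smooth coefficients. For deterministic equations the two have been combined, first for sums of squares \cite{SC}, and later for kinetic and related equations in which the drift enters the commutators \cite{PP,WZ,GIMV,GI,DH,ADG}.

Stochastic equations have one more source of commutators, the noise. A model case is
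\begin{equation}\label{eq:example}
\dd u=\partial_1(a\,\partial_1u)\,\dd t+\sin(2\pi x_1)\,\partial_2u\circ\dd w\qquad\text{on }\T^2 .
\end{equation}
Without the noise, every function of $x_2$ is a stationary solution. Without the diffusion, the solution is a rearrangement of its initial value. We prove that the two terms together make every solution H\"older continuous in $(t,x_1,x_2)$, for an arbitrary adapted coefficient $a$ lying between two positive constants.

\smallskip
More generally, let $X_1,\dots,X_m$ and $Y_0,Y_1,\dots,Y_n$ be smooth divergence-free vector fields on $\T^d$, and let $w^1,\dots,w^n,\beta^1,\beta^2,\dots$ be independent Brownian motions, jointly with respect to a complete filtration $\F$. We study
\begin{equation}\label{eq:intro}
\dd u=\bigl(X_i(a^{ij}X_ju)+Y_0u\bigr)\,\dd t+Y_ku\circ\dd w^k+b^i_\ell X_iu\,\dd\beta^\ell,\qquad u(0)=u_0 .
\end{equation}
The coefficients $a$ and $b$ are only progressively measurable, and for some $0<\nu\le1\le M$,
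\begin{equation}\label{eq:parabolic}
|a|\le M,\qquad \sum_{i,\ell}|b^i_\ell|^2\le M^2,\qquad
\bigl(a^{ij}-\tfrac12b^i_\ell b^j_\ell\bigr)\lambda_i\lambda_j\ge\nu|\lambda|^2\quad(\lambda\in\R^m).
\end{equation}
Let $\mathcal I$ be the smallest family of vector fields that contains $X_1,\dots,X_m$ and is closed under brackets with $X_1,\dots,X_m,Y_0,\dots,Y_n$. Our hypothesis is the \emph{conditional H\"ormander condition}
\begin{equation}\tag{H}\label{eq:H}
\operatorname{span}\{V(x):V\in\mathcal I\}=\R^d\qquad\text{for every }x\in\T^d .
\end{equation}
The fields $Y_k$ count only through their brackets, since transport alone does not smooth.

\smallskip
For smooth coefficients, conditions of this type are classical in filtering theory. They are due to Bismut and Michel \cite{BM} and to Chaleyat-Maurel and Michel \cite{CM}. Krylov \cite{Kr} allows coefficients that are measurable in time and smooth in space, using brackets of the diffusive fields only. Pascucci and Pesce \cite{PPe} treat a kinetic SPDE with a H\"older continuous diffusion coefficient.

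For diffusion coefficients that are measurable in space, the continuity results in the literature assume diffusion in all directions. If the noise contains no gradient, H\"older continuity is proved in \cite{HWW}; see also \cite{RZ}. With gradient noise, Dareiotis and Gerencs\'er obtained boundedness \cite{DG15} and almost sure continuity at each fixed point \cite{DG17}. The closest work, and our starting point, is by Agresti, Sauerbrey and Veraar \cite{ASV}. They prove H\"older continuity, with a random exponent, for uniformly parabolic equations whose noise coefficients are of class $C^{3+\delta}$.

The following is a simplified form of Theorems \ref{t:quant} and \ref{t:qual}.

\begin{theorem}[Hypoelliptic stochastic De Giorgi--Nash--Moser theorem -- simplified version]\label{t:intro}
Assume \eqref{eq:parabolic} and \eqref{eq:H}. There is $\gamma>0$, depending only on the vector fields, $\nu$ and $M$, such that for every $\F_0$-measurable $u_0\colon\Omega\to L^2(\T^d)$ the weak solution of \eqref{eq:intro} satisfies
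\[
\P\bigl(u\in C^\gamma_{\rm loc}((0,T]\times\T^d)\bigr)=1 .
\]
Moreover, for all large $p$ and all $\tau\in(0,T)$,
\[
\E\|u\|_{C^{1/p}([\tau,T]\times\T^d)}^p\le C\,\E\|u_0\|^p_{L^p(\T^d)} .
\]
\end{theorem}

For real analytic vector fields, the last estimate holds \emph{if and only if} \eqref{eq:H} does; see Proposition \ref{p:necessary}. Table \ref{table} compares the settings.

\begin{table}[h]
\centering
\caption{Regularity results and the directions they use}\label{table}
\begin{tabular}{llll}
\toprule
Coefficient $a$ & Directions supplied by & Gradient noise & References\\
\midrule
measurable & diffusion, brackets with the drift & none & \cite{WZ,GIMV,DH}\\
smooth & diffusion, brackets with drift and noise & smooth & \cite{BM,CM}\\
measurable & diffusion alone & $C^{3+\delta}$ & \cite{ASV}\\
measurable & diffusion, brackets with drift and noise & smooth and bounded & this paper\\
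\bottomrule
\end{tabular}
\end{table}

\begin{remark}[Examples]
One diffusive direction and one Brownian motion suffice in every dimension: take $X_1=\partial_1$ and $Y_1=\sum_{j\ge2}\sin(2\pi jx_1)\partial_j$. Kinetic equations with rough noise in the velocity correspond to $X_j=\partial_{v_j}$ and $Y_0=-\sum_j\sin(2\pi v_j)\partial_{x_j}$.

The choice $X_i=\partial_i$, $Y_k=0$ gives the setting of the three questions in \cite[Subsection 1.2]{ASV}, and it needs none of the geometry below. Our subject is the degenerate case, above all the case in which \eqref{eq:H} holds only because of the noise. There we know of no earlier continuity result for measurable $a$, even when $b=0$.
\end{remark}

Since nothing is asked of $a$ and $b$ beyond \eqref{eq:parabolic}, they may depend on the solution. This leads to the following special case of Theorem \ref{t:quasi}.

\begin{theorem}[Degenerate quasilinear SPDEs -- simplified version]
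Assume \eqref{eq:H}. Let $a=\mathsf a(u)$ and $b=\mathsf b(u)$ be Lipschitz functions of $u$ satisfying \eqref{eq:parabolic}, and let $u_0$ be deterministic and H\"older continuous. Then \eqref{eq:intro} has a unique global solution, and it is H\"older continuous in time and space.
\end{theorem}

\subsection{Proof strategy for Theorem \ref{t:intro} and challenges}
As in \cite{ASV}, we remove the fields $Y_k$ by composing $u$ with their stochastic flow. This produces a diffusion along random vector fields $X_i(t)$. For \eqref{eq:example} there is just one,
\[
X(t)=\partial_1+2\pi w_t\cos(2\pi x_1)\,\partial_2 .
\]
At a fixed time, the energy therefore gives neither a Sobolev nor a Poincar\'e inequality. The regularity has to come from the nowhere differentiable rotation of $X(t)$, and the deterministic theorems quoted above do not apply. We use three ingredients instead.

The first is a gradient bound for the \emph{model equation} with $a=\mathrm{Id}$ and $b=0$. Over a time $r^2$, its solution operator maps bounded functions to Lipschitz functions for a metric $d_r$ built from $\mathcal I$. The random Lipschitz constant has moments bounded uniformly in $r$. The argument is that of Kusuoka and Stroock \cite{KS,Kus}, carried out conditionally on the noise as in \cite{BM}.

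The second is a comparison: a convex function of the rough solution exceeds its evolution under the model equation by at most its energy. We apply this to a power of the solution and to Moser's logarithm. In the deterministic theory, comparison with a smooth model goes back to \cite{PP,WZ} and is the basis of \cite{DH}. The logarithm is used in a related way in \cite{DG17,GI}.

The third is to measure oscillation in $L^p$, with $p$ very large, and at a single time. Small exceptional sets in $(\omega,x)$ then do no harm, so no De Giorgi iteration is needed. Consecutive scales also use disjoint time intervals, so the random constants attached to them are independent.

\subsection{Open problems}
\begin{itemize}
\item \textsc{Local estimates.} We work on the torus with divergence-free fields. We do not treat local solutions or Harnack inequalities.
\item \textsc{Source terms.} Our sources lie in $L^p$ for large $p$. The optimal range should depend on the growth of the brackets.
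\item \textsc{Higher regularity.} Smoothness of the quasilinear solutions would require a Schauder theory for brackets generated by the noise.
\end{itemize}

\subsection{Organization of the manuscript}
Section \ref{s:prep} introduces the metrics $d_r$, proves the gradient bound and records an It\^o formula. Section \ref{s:main} states and proves the main results. Section \ref{s:necessary} shows that \eqref{eq:H} is necessary, and Section \ref{s:quasi} treats quasilinear equations.

\subsection*{Notation}
Repeated indices are summed. Vector fields act as first order operators, and $Xu=(X_1u,\dots,X_mu)$. The pullback of $V$ by a diffeomorphism $\eta$ is $\eta^*V=(D\eta)^{-1}V\circ\eta$. The torus has volume one, $|E|$ is the volume of a set $E$, and unmarked spatial integrals are over $\T^d$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega\times\T^d)$. All constants may depend on the vector fields, $\nu$ and $M$. None depends on the scale $r$.

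\section{Preparatory results}\label{s:prep}
We assume \eqref{eq:H} in this section.

\subsection{The geometry of the brackets}
Put $Z_0=Y_0$, and let $Z_1,\dots,Z_{m+n}$ be the list $X_1,\dots,X_m,Y_1,\dots,Y_n$. The letter $0$ has weight two and all other letters have weight one. A \emph{word} is a finite sequence $I$ of letters whose first letter lies in $\{1,\dots,m\}$. Its total weight is $|I|$. We set $V_i=X_i$ and $V_{Ij}=[Z_j,V_I]$.

By compactness there is $\kappa\in\mathbb N$ such that the fields indexed by $\W=\{I:|I|\le\kappa\}$ span $\R^d$ at every point. In particular,
\begin{equation}\label{eq:finite}
\text{every $V_I$ is a combination, with smooth coefficients, of the $V_J$ with $J\in\W$.}
\end{equation}
For $r\in(0,1]$ let $V_I^r=r^{|I|}V_I$, $Z_0^r=r^2Z_0$ and $Z_j^r=rZ_j$ for $j\ge1$. Let $\bV^r$ be the column $(V^r_I)_{I\in\W}$. Then
\begin{equation}\label{eq:structure}
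[Z_j^r,\bV^r]=C_j^r\,\bV^r,\qquad\text{where }(C^r_jz)_I=z_{Ij}\text{ whenever }Ij\in\W .
\end{equation}
The other rows of the matrices $C_j^r(x)$ come from \eqref{eq:finite} and carry factors $r^{|Ij|-|J|}\le1$. Thus the $C_j^r$ are bounded in $C^\infty(\T^d)$, uniformly in $r$.

Let $d_r$ be the distance of the Riemannian metric in which the gradient of $\phi$ has length $|\bV^r\phi|$. The length of a tangent vector is then the least value of $|c|$ among its representations $\sum_Ic_IV_I^r$. We denote the balls by $B^r(x,R)$. For $\Lambda\ge1$,
\begin{equation}\label{eq:metrics}
\Lambda d_r\le d_{r/\Lambda}\le\Lambda^\kappa d_r,\qquad d_r(x,y)\le Cr^{-\kappa}|x-y| .
\end{equation}

\begin{lemma}[Volume growth]\label{l:volume}
For $0<\delta\le1\le R$ we have $|B^r(x,R)|\le C(R/\delta)^{\kappa d}|B^r(x,\delta)|$.
\end{lemma}

\begin{proof}
By the Jacobi identity, $[V_I,V_J]$ is an integer combination of fields $V_K$ with $|K|=|I|+|J|$. By \eqref{eq:finite}, it is therefore a smooth combination of the $V_K$ with $K\in\W$ and $|K|\le|I|+|J|$. Together with the spanning property, this is the hypothesis of Nagel, Stein and Wainger \cite[Theorem 1]{NSW}.

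Let $Q(x,\varrho)$ be the set of points reached from $x$ in unit time with velocity $\sum_{I\in\W}c_I(t)V_I$, where $|c_I|<\varrho^{|I|}$. Their theorem says that, for small $\varrho$ and uniformly in $x$, the volume $|Q(x,\varrho)|$ is comparable to
\[
\sum_{I_1,\dots,I_d\in\W}|\det(V_{I_1},\dots,V_{I_d})(x)|\,\varrho^{|I_1|+\dots+|I_d|}.
\]
Since the torus has finite volume, it follows that $|Q(x,\varrho')|\le C(\varrho'/\varrho)^{\kappa d}|Q(x,\varrho)|$ for all $\varrho\le\varrho'$. It remains to note that $B^r(x,R)\subset Q(x,Rr)$ and $Q(x,(\#\W)^{-1/2}\delta r)\subset B^r(x,\delta)$.
\end{proof}

\subsection{Stochastic flows and a conditional gradient bound}
Let $W^1,\dots,W^m$ be auxiliary independent Brownian motions, and put $W^{m+k}=w^k$ and $W^0_t=t$. Given constants $e_j$, consider
\begin{equation}\label{eq:flow}
\dd\eta_t=\sum_je_jZ_j^r(\eta_t)\circ\dd W^j_t,\qquad
\dd\bA_t=\sum_je_jC_j^r(\eta_t)\bA_t\circ\dd W^j_t,
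\end{equation}
with $\eta_0(x)=x$ and $\bA_0=\mathrm{Id}$. The maps $\eta_t$ are volume preserving diffeomorphisms. The coefficients are uniformly smooth and the second equation is linear. Hence the standard estimates \cite{Kunita,Nualart} bound all moments of $\eta$, $\bA$, $\bA^{-1}$ and of their spatial and Malliavin derivatives, uniformly in $r$ and $x$. The same holds for the $C^{1/3}([0,1])$-norms of $\eta(x)$ and $\bA(x)$, and for the supremum of $|\bA^{\pm1}|$ over $[0,1]\times\T^d$.

We have $\dd(\eta_t^*V)=\sum_je_j\,\eta_t^*[Z_j^r,V]\circ\dd W^j$ for every smooth field $V$. So \eqref{eq:structure} and uniqueness for linear equations give
\begin{equation}\label{eq:pullback}
\eta_t^*\bV^r=\bA_t\bV^r .
\end{equation}

We use two choices of constants. The \emph{transport flow} $\xi_t$ has $e_j=0$ for $1\le j\le m$ and $e_j=-1$ otherwise. Put $X_i(t)=\xi_t^*(rX_i)$; these fields are divergence-free. Let $\A\ge1$ be the supremum of $|\bA|\vee|\bA^{-1}|$ over $[0,1]\times\T^d$ for this choice. By \eqref{eq:pullback}, for $t\le1$,
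\begin{equation}\label{eq:distortion}
\A^{-1}d_r(x,y)\le d_r(\xi_tx,\xi_ty)\le\A\,d_r(x,y),\qquad|X(t)\phi|\le\A\,|\bV^r\phi| .
\end{equation}

The second choice is $e_j=-\sqrt2$ for $1\le j\le m$ and $e_j=-1$ otherwise. With it, define
\[
S^r_{s,t}f=\E\bigl[f\circ\eta_s\circ\eta_t^{-1}\,\big|\,w\bigr],
\]
that is, average over the auxiliary Brownian motions. These random Markov operators preserve the integral. By It\^o's formula they solve the model equation
\[
\dd u=r^2(X_iX_i+Y_0)u\,\dd t+rY_ku\circ\dd w^k .
\]
By Brownian scaling, $S^r_{s,s+h}$ is the operator $S^{r\sqrt h}_{0,1}$ driven by the rescaled increments of $w$ on $[s,s+h]$.

\begin{proposition}[Conditional gradient bound]\label{p:gradient}
There is a random variable $\mathcal L\ge1$, depending only on $w|_{[0,1]}$ and with all moments bounded uniformly in $r$, such that almost surely the following holds. For every $f\in L^\infty(\T^d)$, the function $S^r_{0,1}f$ is $\mathcal L\|f\|_{L^\infty}$-Lipschitz for $d_r$.
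\end{proposition}

\begin{proof}
The inverse $\eta_1^{-1}$ is the time-one map of \eqref{eq:flow} with $e_j$ replaced by $-e_j$ and $W_t$ by $W_1-W_{1-t}$; see \cite{Kunita}. So it suffices to treat $Sf=\E[f\circ\eta_1\,|\,w]$, where now $e_j=\sqrt2$ for $1\le j\le m$ and $e_j=1$ otherwise.

\emph{Step 1 (A Gram matrix).} We claim that the matrix
\[
\M_{JK}(x)=\sum_{i=1}^m\int_0^1(\bA_t)_{iJ}(x)\,(\bA_t)_{iK}(x)\,\dd t,\qquad J,K\in\W,
\]
is invertible, and that all moments of $\M^{-1}$ are bounded uniformly in $r$ and $x$. By \cite[Lemma 2.3.1]{Nualart}, it is enough to show $\P(\lambda\cdot\M\lambda<\eps)\le C_q\eps^q$ for all $q$, uniformly in $r$, $x$ and unit vectors $\lambda$.

Put $z(t)=\bA_t\lambda$, so that $\lambda\cdot\M\lambda=\sum_{i\le m}\int_0^1z_i^2\,\dd t$. Call a process $\zeta$ \emph{small} if there is $c>0$ such that
\[
\P\Bigl(\lambda\cdot\M\lambda<\eps,\ \sup_{[0,1]}|\zeta|>\eps^c\Bigr)\le C_q\eps^q\qquad\text{for all $q$ and all }\eps\in(0,1),
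\]
with the same uniformity. The processes $z_1,\dots,z_m$ are small, because $\sup|\zeta|\le C\|\zeta\|_{L^2}^{2/5}\|\zeta\|_{C^{1/3}}^{3/5}$.

We use Norris' lemma \cite{Norris} in the form of \cite[Lemma 4.11]{Hairer}. Let $\dd\zeta=\alpha\,\dd t+\sigma_j\,\dd W^j$, where $\alpha,\sigma_j$ are adapted and their $C^{1/3}$-norms have all moments. The lemma provides a universal $c>0$ such that the event $\{\sup|\zeta|<\eps,\ \sup(|\alpha|\vee|\sigma|)\ge\eps^c\}$ has probability $O(\eps^q)$ for all $q$, with constants depending only on those moments. Hence, if $z_I$ is small, so are its It\^o drift and its martingale coefficients.

Suppose that $z_I$ is small for all $|I|<l$, where $2\le l\le\kappa$. If $Ij$ has weight $l$ and $j\ge1$, then $e_jz_{Ij}$ is a martingale coefficient of $z_I$ by \eqref{eq:structure}, so $z_{Ij}$ is small. If $I0$ has weight $l$, then the It\^o drift of $z_I$ is
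\[
z_{I0}+\tfrac12\textstyle\sum_{j\ge1}e_j^2z_{Ijj}.
\]
The words $Ijj$ have weight $l$ and have just been treated, so $z_{I0}$ is small too. By induction, every component of $z$ is small. As $|z(0)|=1$, the claim follows.

\emph{Step 2 (Integration by parts).} For $i\le m$, the Malliavin derivative of $\eta_1$ with respect to $W^i$ at time $t$ is
\[
\sqrt2\,D\eta_1\,\eta_t^*V_i^r=\sqrt2\,D\eta_1\textstyle\sum_J(\bA_t)_{iJ}V_J^r .
\]
For $I\in\W$, let $\mathfrak h_I(x)$ be the process with components $2^{-1/2}(\bA_t\M^{-1})_{iI}$ for $i\le m$, and zero components in the directions of $w$. For smooth $f$, the derivative of $f(\eta_1(x))$ in the direction $\mathfrak h_I(x)$ equals $V_I^r(f\circ\eta_1)(x)$. The derivative of a smooth functional of $w$ in this direction vanishes. Writing $\delta$ for the Skorokhod integral, we obtain
\[
V^r_ISf(x)=\E\bigl[f(\eta_1(x))\,\delta(\mathfrak h_I(x))\,\big|\,w\bigr].
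\]
By Step 1 and the identity $\M^{-1}(x)-\M^{-1}(x')=\M^{-1}(x)(\M(x')-\M(x))\M^{-1}(x')$, the map $x\mapsto\mathfrak h_I(x)$ is bounded and Lipschitz with values in $\mathbb D^{1,q}$. This holds for every $q$, for the Euclidean distance, and uniformly in $r$. The operator $\delta$ is bounded from $\mathbb D^{1,q}$ to $L^q$ \cite[Section 1.5]{Nualart}. By Kolmogorov's criterion,
\[
\mathcal L=1+\sum_{I\in\W}\E\Bigl[\sup_x|\delta(\mathfrak h_I(x))|\,\Big|\,w\Bigr]
\]
has uniformly bounded moments. Thus $|\bV^rSf|\le\mathcal L\|f\|_{L^\infty}$ almost surely, simultaneously for a countable uniformly dense set of smooth $f$. Since $S$ is a contraction on $L^2(\T^d)$, the Lipschitz bound extends to all bounded $f$.
\end{proof}

\subsection{An It\^o formula for degenerate equations}
In the next lemma $\beta$ may be Brownian for any filtration to which the fields $X_i(t)$ are adapted.

\begin{lemma}\label{l:ito}
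Suppose that, in the sense of distributions,
\[
\dd v=\bigl(X_i(t)F^i+F^0-\mu\bigr)\,\dd t+G_\ell\,\dd\beta^\ell,\qquad v_0\in L^2(\T^d).
\]
Assume that all processes are progressive, that $v$, $X(t)v$, $F^i$ and $|G|_{\ell^2}$ lie almost surely in $L^2((0,T)\times\T^d)$, and that $\mu\ge0$ is integrable. Let $\Phi\in C^2(\R)$ have bounded second derivative. If $\mu=0$, then $v$ has paths in $C([0,T];L^2)$ and
\[
\dd\Phi(v)=\Bigl(X_i(t)\bigl(\Phi'(v)F^i\bigr)+\Phi'(v)F^0-\Phi''(v)\bigl(F^iX_i(t)v-\tfrac12|G|^2\bigr)\Bigr)\dd t+\Phi'(v)G_\ell\,\dd\beta^\ell .
\]
This may be tested against Lipschitz functions of $(t,x)$. For general $\mu$, if $v$ has paths in $C([0,T];L^2)$ and $\Phi'\ge0$, it holds with $\le$ for nonnegative test functions.
\end{lemma}

\begin{proof}
Let a superscript $\delta$ denote mollification in space. By Friedrichs' commutator lemma, $(X_i(t)F^i)^\delta-X_i(t)(F^i)^\delta\to0$ and $X(t)v^\delta\to X(t)v$ in $L^2((0,T)\times\T^d)$, almost surely. When $\mu=0$, It\^o's formula for $\int(v^\delta-v^{\delta'})^2$ and the Burkholder--Davis--Gundy inequality show that $v^\delta$ converges in $C([0,T];L^2)$ in probability. In both cases, apply It\^o's formula to $\Phi(v^\delta)$, discard the term $-\Phi'(v^\delta)\mu^\delta\le0$, test, and let $\delta\to0$.
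\end{proof}

\section{Stochastic De Giorgi--Nash--Moser estimates}\label{s:main}
We now include source terms and consider
\begin{equation}\label{eq:main}
\dd u=\bigl(X_i(a^{ij}X_ju+f^i)+Y_0u+f^0\bigr)\dd t+Y_ku\circ\dd w^k+(b^i_\ell X_iu+g_\ell)\,\dd\beta^\ell,\qquad u(0)=u_0 .
\end{equation}
Here $Y_ku\circ\dd w^k$ means $Y_ku\,\dd w^k+\frac12Y_kY_ku\,\dd t$, summed over $1\le k\le n$.

\begin{assumption}\label{ass}
The fields $X_i,Y_k$ are smooth, divergence-free and satisfy \eqref{eq:H}. The coefficients $a,b$ are progressively measurable and satisfy \eqref{eq:parabolic}. The initial value $u_0\colon\Omega\to L^2(\T^d)$ is $\F_0$-measurable. The source $F=(f^0,\dots,f^m,g)$, where $g$ is $\ell^2$-valued, is progressively measurable and lies in $L^2(\Omega\times(0,T)\times\T^d)$.
\end{assumption}

A \emph{solution} is a progressive process with paths in $C([0,T];L^2(\T^d))$ and $Xu\in L^2((0,T)\times\T^d)$ almost surely, which satisfies \eqref{eq:main} in the sense of distributions. We write $\|F\|_{L^p}$ for the norm over $\Omega\times(0,T)\times\T^d$.

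\begin{proposition}[Well-posedness]\label{p:wp}
Under Assumption \ref{ass} there is a unique solution. For $p\ge2$ and $s\le t$,
\begin{equation}\label{eq:Lp}
\|u_t\|_p\le\|u_s\|_p+C_{p,T}(t-s)^{1/2-1/p}\|F\|_{L^p}.
\end{equation}
If $F=0$, then $\|u_t\|_{L^\infty}\le\|u_0\|_{L^\infty}$ almost surely.
\end{proposition}

\begin{proof}
Let $\xi$ be the transport flow with $r=1$. For smooth $\phi$, the process $\phi_t=\phi\circ\xi_t^{-1}$ is smooth in space and solves $\dd\phi_t=Y_0\phi_t\,\dd t+Y_k\phi_t\circ\dd w^k$. Apply the product rule to $\langle u_t,\phi_t\rangle$ in $H^{-2}\times H^2$. The terms containing $Y_0,\dots,Y_n$ cancel because these operators are skew-symmetric. Hence $v_t=u_t\circ\xi_t$ solves
\begin{equation}\label{eq:transformed}
\dd v=\bigl(X_i(t)(a^{ij}X_j(t)v+f^i)+f^0\bigr)\dd t+\bigl(b^i_\ell X_i(t)v+g_\ell\bigr)\dd\beta^\ell,
\end{equation}
where $a,b,f,g$ are now composed with $\xi_t$.

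If $F=0$, Lemma \ref{l:ito} and \eqref{eq:parabolic} show that $\int\Phi(v_t)$ is a local supermartingale for convex $\Phi\ge0$. This gives uniqueness, the maximum principle, and \eqref{eq:Lp} for $F=0$.

By linearity it remains to prove \eqref{eq:Lp} when $u_s=0$. Let $\Phi$ equal $|v|^p$ on $[-R,R]$, extended by its second order Taylor polynomials. Then $|\Phi'|\le C_p\Phi^{1-1/p}$ and $\Phi''\le C_p\Phi^{1-2/p}$. By Young's and H\"older's inequalities, $\Theta=\sup_{s\le t'\le t}\E\int\Phi(v_{t'})$ satisfies
\[
\Theta\le C\bigl((t-s)\Theta\bigr)^{1-2/p}\|F\|_{L^p}^2+C\bigl((t-s)\Theta\bigr)^{1-1/p}\|F\|_{L^p}.
\]
Letting $R\to\infty$ gives \eqref{eq:Lp}.

For existence, we may assume $\|u_0\|_2<\infty$ by localization. After adding $\eps\Delta u$, the equation has a variational solution \cite[Chapter 4]{LR}. The energy estimate bounds $u$ and $Xu$ in $L^2(\Omega\times(0,T)\times\T^d)$ uniformly in $\eps$. A weak limit solves \eqref{eq:main}, and it has continuous paths by \eqref{eq:transformed} and Lemma \ref{l:ito}.
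\end{proof}

Our main results are the following.

\begin{theorem}[Stochastic De Giorgi--Nash--Moser estimates -- quantitative version]\label{t:quant}
Let Assumption \ref{ass} hold. There is $p_0<\infty$, depending only on the vector fields, $\nu$ and $M$, such that for $p\ge p_0$ and $0<\tau<T$,
\begin{equation}\label{eq:quant}
\E\|u\|^p_{C^{1/p}([\tau,T]\times\T^d)}\le C_{p,\tau,T}\bigl(\|u_0\|_p^p+\|F\|_{L^p}^p\bigr).
\end{equation}
If $\gamma_0\in(0,1)$ and $p\ge p_0/\gamma_0$, then also
\begin{equation}\label{eq:quant0}
\E\|u\|^p_{C^{1/p}([0,T]\times\T^d)}\le C_{p,\gamma_0,T}\bigl(\E\|u_0\|_{C^{\gamma_0}}^p+\|F\|_{L^p}^p\bigr).
\end{equation}
\end{theorem}

\begin{theorem}[Stochastic De Giorgi--Nash--Moser estimates -- qualitative version]\label{t:qual}
Let Assumption \ref{ass} hold and let $\|F\|_{L^{p_0}}<\infty$. Then $u\in C^{1/p_0}_{\rm loc}((0,T]\times\T^d)$ almost surely.
\end{theorem}

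\subsection{Decay of the oscillation over one scale}
For an integer $N>\kappa d$ and $p\ge2$, define
\[
\Osc_r(\phi)=\int\Bigl(\inf_{c\in\R}\int\frac{|\phi(x)-c|^p}{(1+d_r(x,y)^2)^N}\,\dd x\Bigr)\dd y .
\]
Then $\Osc_r^{1/p}$ is a seminorm. It is nondecreasing in $r$ and bounded by the $L^p(\T^d)$-norm.

\begin{proposition}[Decay of the oscillation]\label{p:decay}
For every $N>\kappa d$ there are $\Lambda\ge2$ and $p_1<\infty$ with the following property. If $p\ge p_1$, $r\in(0,1]$, and $u$ solves \eqref{eq:main} with $F=0$ on $[t_0,t_0+r^2]$ and $\|u_{t_0}\|_p<\infty$, then
\[
\E\Osc_{r/\Lambda}(u_{t_0+r^2})\le\Lambda^{-N/8}\,\E\Osc_r(u_{t_0}).
\]
\end{proposition}

We fix the setting for the proof. By truncation and \eqref{eq:Lp}, we may assume that $u_{t_0}$ is bounded. Rescale $[t_0,t_0+r^2]$ to $[0,1]$. This replaces $Z_j$ by $Z_j^r$ and leaves \eqref{eq:parabolic} unchanged. Then $v_t=u_t\circ\xi_t$ is a bounded solution of
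\begin{equation}\label{eq:v}
\dd v=X_i(a^{ij}X_jv)\,\dd t+b^i_\ell X_iv\,\dd\beta^\ell .
\end{equation}
In the rest of this subsection $X_i$ stands for $X_i(t)$.

The process $\beta$ is still Brownian for $\G_t=\F_t\vee\sigma(w)$. We write $\E_0$ for the conditional expectation given $\G_0$. Under $\E_0$, both $v_0$ and all functions of $w$ act as deterministic quantities.

Let $P_{s,t}f=(S^r_{s,t}(f\circ\xi_s^{-1}))\circ\xi_t$. This is the solution operator of \eqref{eq:v} for $a=\mathrm{Id}$ and $b=0$. It is Markov and preserves the integral. Let $1/h$ be an integer. By Proposition \ref{p:gradient} at scale $r\sqrt h$, together with \eqref{eq:metrics} and \eqref{eq:distortion}, there is a function $\K_h\ge\A$ of $w|_{[0,1]}$ such that
\begin{equation}\label{eq:Lip}
P_{s,s+h}f\text{ is $\K_h\|f\|_{L^\infty}$-Lipschitz for $d_r$,}\qquad s\in\{0,h,\dots,1-h\}.
\end{equation}
For each $h$, all moments of $\K_h$ are bounded uniformly in $r$.

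Finally, fix $y\in\T^d$ and put $B_R=B^r(y,R)$ and $\psi=(1+d_r(\cdot,y)^2)^{-N}$. Lemma \ref{l:volume} gives $\int\psi\le C|B_1|$. Constants $C$ may depend on $N$ and constants $C_L$ also on a parameter $L$. Neither depends on $p$.

\begin{lemma}[Energy and comparison]\label{l:energy}
Let $\Phi\ge0$ be convex and Lipschitz on an interval containing the range of $v$. Put $z=\Phi(v)$ and $\delta_0=\nu/(2M^2)$. For $0\le s<t\le1$,
\begin{align}
\E_0\int z_t^2\psi+\E_0\int_s^t\!\!\int|Xz|^2\psi&\le C\A^{2N}\,\E_0\int z_s^2\psi,\label{eq:energy}\\
\E_0\Bigl(\int z_t^2\psi\Bigr)^{1+\delta_0}&\le\Bigl(C\A^{2N}\int z_0^2\psi\Bigr)^{1+\delta_0},\label{eq:moment}\\
\E_0\int(z_t-P_{s,t}z_s)_+^2\psi&\le C\A^{2N}\,\E_0\int_s^t\!\!\int|Xz|^2\psi.\label{eq:comparison}
\end{align}
Moreover, $\int(P_{s,t}f)^2\psi\le C\A^{2N}\int f^2\psi$ pathwise. All of this holds for every $N\ge0$.
\end{lemma}

\begin{proof}
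By approximation we may take $\Phi$ smooth. Lemma \ref{l:ito} gives
\[
\dd z=\bigl(X_i(a^{ij}X_jz)-\mu\bigr)\dd t+b^i_\ell X_iz\,\dd\beta^\ell,\qquad
\mu=\Phi''(v)\bigl(a^{ij}-\tfrac12b^i_\ell b^j_\ell\bigr)X_iv\,X_jv\ge0 .
\]
We use the weight $\psi_t=(1+C_0\A^2t+d_r(\cdot,y)^2)^{-N}$. It satisfies $(1+C_0\A^2)^{-N}\psi\le\psi_t\le\psi$. By \eqref{eq:distortion} we have $|Xd_r(\cdot,y)|\le\A$. So for any given $C_1$, the choice $C_0=4NC_1$ ensures
\begin{equation}\label{eq:weight}
\partial_t\psi_t+C_1|X\psi_t|^2/\psi_t\le0 .
\end{equation}

Put $\Theta_t=\int z_t^2\psi_t$ and $\mathcal E_t=\int|Xz_t|^2\psi_t$. Apply Lemma \ref{l:ito} to $\Phi^2$, and use \eqref{eq:parabolic}, Young's inequality and \eqref{eq:weight}. For $C_1$ large this gives
\[
\dd\Theta\le-\nu\mathcal E\,\dd t+\dd\mathfrak m,\qquad\dd\langle\mathfrak m\rangle\le4M^2\Theta\mathcal E\,\dd t,
\]
where $\mathfrak m$ is a local martingale. This proves \eqref{eq:energy}. The same computation with $a=\mathrm{Id}$ and $b=0$ proves the bound for $P_{s,t}$. The drift of $\Theta^{1+\delta_0}$ is at most $(1+\delta_0)\Theta^{\delta_0}(2\delta_0M^2-\nu)\mathcal E=0$, which proves \eqref{eq:moment}.

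The difference $e=z-P_{s,\cdot}z_s$ vanishes at time $s$ and solves
\[
\dd e=\bigl(X_i(X_ie+H^i)-\mu\bigr)\dd t+b^i_\ell X_iz\,\dd\beta^\ell,\qquad H=(a-\mathrm{Id})Xz .
\]
Apply the last part of Lemma \ref{l:ito} to smooth approximations of $e_+^2$. The drift of $\int e_+^2\psi_t$ is at most
\[
\int\Bigl(-2(Xe_++H)\cdot(\psi_tXe_++e_+X\psi_t)+M^2|Xz|^2\psi_t+e_+^2\partial_t\psi_t\Bigr).
\]
By Young's inequality and \eqref{eq:weight}, this is at most $C\int|Xz|^2\psi$. This proves \eqref{eq:comparison}.
\end{proof}

The next two lemmas are stated under the normalization
\begin{equation}\label{eq:normal}
\int|v_0|^p\psi=|B_1| .
\end{equation}

\begin{lemma}[Uniform integrability]\label{l:UI}
For all $L\ge1$ and $\eps>0$ there is $h$, and for every $L'\ge1$ there is then $\lambda\ge1$, such that the following holds for all $p\ge2$. Under \eqref{eq:normal}, on the event $\{\A\le L,\ \K_h\le L'\}$,
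\[
\E_0\int_{B_1}\bigl(|v_1|^{p/2}-\lambda\bigr)_+^2\le\eps|B_1| .
\]
\end{lemma}

\begin{proof}
Put $G=|v|^{p/2}$. Let $s\in\{0,h,\dots,1-h\}$, $t=s+h$ and $P=P_{s,t}$. We apply \eqref{eq:energy} on $[t,1]$ to $(G-\lambda)_+$ with the weight $\psi^2$, and then \eqref{eq:comparison} on $[s,t]$ to $G$. This gives
\begin{equation}\label{eq:UI1}
\E_0\int_{B_1}(G_1-\lambda)_+^2\le C_L\,\E_0\int_s^t\!\!\int|XG|^2\psi+C_L\,\E_0\int(PG_s-\lambda)_+^2\psi^2 .
\end{equation}
By \eqref{eq:energy} and \eqref{eq:normal}, the average of the first term over $s$ is at most $C_Lh|B_1|$. We fix $h$ so that $C_Lh\le\eps/2$.

For the second term, put $\Theta=|B_1|^{-1}\int G_s^2\psi$. By \eqref{eq:moment}, $\E_0\Theta^{1+\delta_0}\le C_L$. For $R\ge1$ let $E=\{G_s>\lambda\}\cap B_R$, so that
\[
G_s\le\lambda+G_s\one_E+G_s\one_{B_R^c},\qquad\lambda^2|E|\le\int_EG_s^2\le(1+R^2)^N\Theta|B_1| .
\]
Outside $B_R$ we have $\psi\le R^{-2N}$. The weighted bounds for $P$, with the weights $\psi$ and $\psi^2$, therefore give
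\[
\int_{B_R^c}(PG_s)^2\psi^2+\int\bigl(P(G_s\one_{B_R^c})\bigr)^2\psi^2\le C_LR^{-2N}\Theta|B_1| .
\]
By the Cauchy--Schwarz inequality, $(P(G_s\one_E))^2\le P\one_E\cdot P(G_s^2\one_E)$. As $P$ preserves the integral, we arrive at
\[
|B_1|^{-1}\int(PG_s-\lambda)_+^2\psi^2\le C_LR^{-2N}\Theta+2(1+R^2)^N\,\Theta\,\sup_{B_R}P\one_E .
\]
Let $x\in B_R$ and $\delta\le1$. Compare $P\one_E(x)$ with its average over $B^r(x,\delta)$, using \eqref{eq:Lip}. Since $B_1\subset B^r(x,2R)$, Lemma \ref{l:volume} yields
\[
P\one_E(x)\le L'\delta+\min\Bigl\{1,\frac{|E|}{|B^r(x,\delta)|}\Bigr\}\le L'\delta+\bigl(C_{R,\delta}\lambda^{-2}\Theta\bigr)^{\delta_0}.
\]
So the second term in \eqref{eq:UI1} is at most
\[
C_L\Bigl(R^{-2N}+R^{2N}L'\delta+R^{2N}(C_{R,\delta}\lambda^{-2})^{\delta_0}\Bigr)|B_1| .
\]
Choosing $R$, then $\delta$, then $\lambda$ makes this at most $\eps|B_1|/2$.
\end{proof}

\begin{lemma}[One extreme value is rare]\label{l:log}
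Let $L\ge1$, $\rho=1/(10L)$ and $0<\theta\le2^{-10}$. Under \eqref{eq:normal}, on the event $\{\K_1\le L\}$ there is a $\G_0$-measurable sign $\sigma$ such that
\[
\Gamma=\bigl\{x\in B_\rho:\sigma v_1(x)\notin(-1+\theta/2,\,2)\bigr\}\quad\text{satisfies}\quad
\E_0|\Gamma|\le C_L\Bigl(\frac1{\log(1/\theta)}+\frac1{p^2\theta^2}\Bigr)|B_1| .
\]
\end{lemma}

\begin{proof}
Write $v=v'+v''$, where $v'$ solves \eqref{eq:v} with initial value $(v_0\wedge1)\vee(-1)$. Then $|v'|\le1$. Bernoulli's inequality gives $|v_0''|=(|v_0|-1)_+\le\frac2p|v_0|^{p/2}$. By \eqref{eq:energy},
\begin{equation}\label{eq:remainder}
\E_0\bigl|\{|v_1''|\ge\theta/2\}\cap B_1\bigr|\le C_L(p\theta)^{-2}|B_1| .
\end{equation}

Let $U^\pm=\log\frac{1+\theta}{1+\theta\mp v'}$. As a function of $v'$, its second derivative is the square of its first. So Lemma \ref{l:ito} gives
\[
\E_0\int_0^1\!\!\int\Bigl(\bigl(a^{ij}-\tfrac12b^i_\ell b^j_\ell\bigr)X_iU^\pm X_jU^\pm\,\psi+a^{ij}X_jU^\pm X_i\psi\Bigr)=\E_0\int(U_0^\pm-U^\pm_1)\psi .
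\]
We have $|U^\pm|\le2\log(1/\theta)$ and $|X\psi|\le NL\psi$. Hence $\E_0\int_0^1\!\int|XU^\pm|^2\psi\le C_L\log(1/\theta)|B_1|$.

The functions $z^\pm=(U^\pm)_+/\log(1+1/\theta)$ are convex in $v'$. They are nonnegative and satisfy $z^++z^-\le1$. Also $z^\pm\ge9/10$ wherever $\pm v'\ge1-\theta$. By \eqref{eq:comparison},
\begin{equation}\label{eq:logcomp}
\E_0\int(z_1^\pm-P_{0,1}z_0^\pm)_+^2\psi\le\frac{C_L|B_1|}{\log(1/\theta)} .
\end{equation}
One of the two numbers $P_{0,1}z_0^\pm(y)$ is at most $1/2$. Suppose that $P_{0,1}z_0^-(y)\le1/2$, and put $\sigma=1$. By \eqref{eq:Lip}, $P_{0,1}z_0^-\le6/10$ on $B_\rho$. Therefore $z_1^--P_{0,1}z_0^-\ge3/10$ on $\{v_1'\le-1+\theta\}\cap B_\rho$. Since
\[
\Gamma\subset\{v_1'\le-1+\theta\}\cup\{|v_1''|\ge\theta/2\},
\]
the claim follows from \eqref{eq:remainder} and \eqref{eq:logcomp}. The other case is symmetric, with $\sigma=-1$.
\end{proof}

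\begin{proof}[Proof of Proposition \ref{p:decay}]
Let $L\ge2$, to be fixed in Step 4, and put $\Lambda=L^8$ and $K=8N\log L$.

\emph{Step 1 (Reduction to one centre).} Put
\[
I_y=\inf_c\int|v_0-c|^p\psi,\qquad J_y=\inf_c\int|v_1-c|^p\bigl(1+\Lambda^2\A^{-2}d_r(\cdot,y)^2\bigr)^{-N}.
\]
Then $\Osc_r(u_{t_0})=\int I_y\,\dd y$. The map $\xi_1$ preserves volume, so \eqref{eq:metrics} and \eqref{eq:distortion} give $\Osc_{r/\Lambda}(u_{t_0+r^2})\le\int J_y\,\dd y$.

We estimate $\E_0J_y$ in terms of $I_y$. If $I_y=0$, then $v$ is constant and $J_y=0$. Otherwise we subtract the minimizing constant from $v$ and multiply by a constant, so that \eqref{eq:normal} holds and $I_y=|B_1|$. The weight in $J_y$ is at most $\A^{2N}\psi$. Taking $c=0$ and using \eqref{eq:energy}, we always have
\begin{equation}\label{eq:crude}
\E_0J_y\le C\A^{4N}I_y .
\end{equation}

\emph{Step 2 (Choice of parameters).} Let $\eps=e^{-K}L^{-2N}$ and take $h$ from Lemma \ref{l:UI}. Choose $L'$ so that $\P(\K_h>L')\le L^{-4N}$ for all $r$. The event $\Omega_*=\{\K_1\le L,\ \K_h\le L'\}$ then satisfies $\P(\Omega_*^c)\le CL^{-4N}$.

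Take $\lambda$ from Lemma \ref{l:UI}. By Lemma \ref{l:log}, we can choose $\theta$ and then $p_1$ so that for all $p\ge p_1$,
\begin{equation}\label{eq:choice}
(1+2\lambda^2)\,\E_0|\Gamma|\le\eps|B_1|\ \text{ on }\Omega_*,\qquad K/p\le\theta/4,\qquad(1-\theta/4)^p\le L^{-2N}.
\end{equation}

\emph{Step 3 (Improvement on $\Omega_*$).} Replacing $v$ by $\sigma v$, we may assume $\sigma=1$. We use the constant $c=K/p$. At every point,
\begin{equation}\label{eq:shift}
|v_1-c|^p\le(1+c)^p(|v_1|\vee1)^p\le e^K(1+|v_1|^p).
\end{equation}
We split the integral in $J_y$ into three regions.

On $B_\rho\setminus\Gamma$ we have $-1+\theta/2<v_1<2$. If $v_1\ge c$, then $|v_1-c|^p\le(1-c/2)^p|v_1|^p\le L^{-4N}|v_1|^p$. If $v_1<c$, then $|v_1-c|\le1-\theta/4$. By \eqref{eq:energy} and \eqref{eq:choice},
\[
\E_0\int_{B_\rho\setminus\Gamma}|v_1-c|^p\le\bigl(CL^{-4N}L^{2N}+L^{-2N}\bigr)|B_1| .
\]

On $\Gamma$ we use \eqref{eq:shift} and $|v_1|^p\le2\lambda^2+2(|v_1|^{p/2}-\lambda)_+^2$. By \eqref{eq:choice} and Lemma \ref{l:UI},
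\[
\E_0\int_\Gamma|v_1-c|^p\le3e^K\eps|B_1|=3L^{-2N}|B_1| .
\]

Outside $B_\rho$ we have $1+d_r^2\le101L^2d_r^2$. So the weight in $J_y$ is at most $(101L^4\Lambda^{-2})^N\psi=CL^{-12N}\psi$ there. By \eqref{eq:shift} and \eqref{eq:energy}, this region contributes at most $CL^{-12N}L^{8N}L^{2N}|B_1|$.

Altogether, $\E_0J_y\le CL^{-2N}I_y$ on $\Omega_*$, with $C$ independent of $L$ and $p$.

\emph{Step 4 (Conclusion).} Combining Step 3 with \eqref{eq:crude} and integrating in $y$,
\[
\E_0\Osc_{r/\Lambda}(u_{t_0+r^2})\le C\bigl(L^{-2N}+\A^{4N}\one_{\Omega_*^c}\bigr)\Osc_r(u_{t_0}).
\]
The factor in parentheses depends only on the increments of $w$ after $t_0$, so it is independent of $u_{t_0}$. By the Cauchy--Schwarz inequality its expectation is at most $CL^{-2N}$. We fix $L$ so large that the resulting factor $CL^{-2N}$ is at most $L^{-N}=\Lambda^{-N/8}$.
\end{proof}

\subsection{Proofs of Theorems \ref{t:quant} and \ref{t:qual}}

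\begin{proof}[Proof of Theorem \ref{t:quant}]
Put $\zeta=16(d+3)$ and $N=16\kappa(\zeta+d)$. Take $\Lambda$ and $p_1$ from Proposition \ref{p:decay}, and let $p\ge p_0=p_1\vee N$. Put $\data=\|u_0\|_p+\|F\|_{L^p}$. Constants may now depend on $p$ and $T$. We write $u^\delta$ for the spatial mollification of $u$ at scale $\delta\le1$.

\emph{Step 1 (Iteration).} Fix $t\in(0,T]$ and $J\in\mathbb N$. Put $r_0=\sqrt{(t\wedge1)/2}$ and $r_j=\Lambda^{-j}r_0$. Define $t_J=t$ and $t_j=t_{j+1}-r_j^2$, so that $t_0\ge0$. Let $\omega_j=(\E\Osc_{r_j}(u_{t_j}))^{1/p}$.

On $[t_j,t_{j+1}]$, split $u$ into a solution without source and a solution with zero initial value. Proposition \ref{p:decay} and \eqref{eq:Lp} give
\[
\omega_{j+1}\le\Lambda^{-N/(8p)}\omega_j+Cr_j^{1/2}\data,\qquad\omega_0\le C\data .
\]
Since $N/(8p)\le1/8$, it follows that $\omega_J\le C\Lambda^{-JN/(8p)}\data$. By monotonicity, $\E\Osc_r(u_t)\le C(r/r_0)^{N/8}\data^p$ for all $r\le1$. In particular,
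\begin{equation}\label{eq:osc}
\E\Osc_r(u_t)\le Cr^{N/16}\data^p\qquad\text{if }t\ge r .
\end{equation}

\emph{Step 2 (Regularity in space).} Let $\delta=r^\kappa$. By \eqref{eq:metrics}, the weight in $\Osc_r$ is bounded below where $|x-y|\le2\delta$. Let $c_y$ be the minimizing constant for $\phi$ at the centre $y$. We average the inequality $|\phi(x)-\phi(x')|\le|\phi(x)-c_y|+|\phi(x')-c_y|$, raised to the power $p$, over $|y-x|\le\delta$. This gives
\[
\|\phi-\phi^\delta\|_{L^p}^p\le C\delta^{-d}\iint_{|x-x'|\le\delta}|\phi(x)-\phi(x')|^p\le C\delta^{-d}\Osc_r(\phi).
\]
By \eqref{eq:osc} and the choice of $N$,
\begin{equation}\label{eq:space}
\|u_t-u_t^\delta\|_p\le C\delta^{\zeta/p}\data
\end{equation}
whenever $t\ge\delta^{1/\kappa}$. With a constant depending on $\tau$, it holds for all $t\ge\tau$ and all $\delta\le1$.

\emph{Step 3 (Regularity in time).} Let $s<t$ with $h=t-s\le1$. For $t'\ge s$ put $\phi_{t'}=u_s^\delta\circ\xi_s\circ\xi_{t'}^{-1}$, where $\xi$ is the transport flow with $r=1$. Then $u-\phi$ solves \eqref{eq:main} with $f^i$ replaced by $f^i+a^{ij}X_j\phi$ for $i\ge1$, and $g$ replaced by $g+b^iX_i\phi$.

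We have $\|\nabla u_s^\delta\|_{L^\infty}\le C\delta^{-2}\|u_s\|_{L^p}$, and the flow after time $s$ is independent of $u_s$. Hence $\|X\phi_{t'}\|_p\le C\delta^{-2}\data$ and $\|\phi_t-\phi_s\|_p\le C\delta^{-2}h^{1/2}\data$. By \eqref{eq:Lp},
\begin{equation}\label{eq:time}
\|u_t-u_s\|_p\le2\|u_s-u_s^\delta\|_p+C\delta^{-2}h^{1/4}\data .
\end{equation}

\emph{Step 4 (Conclusion).} Take $\delta=h^{1/16}$ in \eqref{eq:time}. For a spatial shift $z$ with $|z|\le1$, take $\delta=|z|^{1/2}$ in
\[
\|u_t(\cdot+z)-u_t\|_p\le2\|u_t-u_t^\delta\|_p+C|z|\delta^{-1}\data .
\]
With \eqref{eq:space} we obtain, for $s,t\in[\tau,T]$,
\[
\|u_t(\cdot+z)-u_s\|_p\le C(|t-s|+|z|)^{(d+3)/p}\data .
\]
Consequently $\E\|u\|^p_{W^{(d+2)/p,p}((\tau,T)\times\T^d)}\le C\data^p$. In dimension $d+1$ this space embeds into $C^{1/p}$, which proves \eqref{eq:quant}.

For \eqref{eq:quant0}, add $(\E\|u_0\|_{C^{\gamma_0}}^p)^{1/p}$ to $\data$. Then \eqref{eq:time} with $s=0$ gives $\|u_t-u_0\|_p\le Ct^{\gamma_0/16}\data$. For $t<\delta^{1/\kappa}$ this yields $\|u_t-u_t^\delta\|_p\le C\delta^{\gamma_0/(16\kappa)}\data$. If $p\ge p_0/\gamma_0$, then $\gamma_0/(16\kappa)\ge\zeta/p$. So \eqref{eq:space} holds for all $t\ge0$, and the argument above applies with $\tau=0$.
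\end{proof}

\begin{proof}[Proof of Theorem \ref{t:qual}]
By linearity and Theorem \ref{t:quant}, we may assume $F=0$. Extending the coefficients if necessary, we may also assume $T\ge1$.

\emph{Step 1 (Gain of integrability).} Put $4\vartheta=\min\{\delta_0,1/(2\kappa d)\}$. Let $q\ge2$, and suppose that $\|u_0\|_{L^q}\le1$ almost surely. We claim that
\[
u\in L^{(1+\vartheta)q}(\Omega\times(\tau,1)\times\T^d)\qquad\text{for every }\tau\in(0,1).
\]
By truncation and Fatou's lemma, it suffices to prove a uniform bound for bounded $u_0$.

Put $G=|u|^{q/2}$, and for $h\le\tau\le t$ write $S=S^1_{t-h,t}$. We use Lemma \ref{l:energy} with $r=1$ and $N=0$, and undo the flow. Estimates \eqref{eq:energy} and \eqref{eq:comparison} give
\[
\E\int_\tau^1\!\!\int(G_t-SG_{t-h})_+^2\,\dd x\,\dd t\le Ch .
\]
Let $\Theta=\int G_{t-h}^2$ and $E=\{G_{t-h}>\lambda\}$, so that $\E\Theta^{1+\delta_0}\le C$ and $|E|\le\lambda^{-2}\Theta$. By Proposition \ref{p:gradient} at scale $\sqrt h$ and \eqref{eq:metrics}, the function $S\one_E$ has Euclidean Lipschitz constant at most $C\mathcal Lh^{-\kappa/2}$. Here $\mathcal L$ is independent of $\Theta$. As in the proof of Lemma \ref{l:UI}, for $\delta\le1$,
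\[
\E\int(SG_{t-h}-\lambda)_+^2\le\E\bigl[\Theta\sup S\one_E\bigr]\le Ch^{-\kappa/2}\delta+C(\delta^{-d}\lambda^{-2})^{\delta_0}.
\]
For large $\lambda$, take $\delta=\lambda^{-1/d}$ and $h=\lambda^{-1/(\kappa d)}$. Then $\E\int_\tau^1\!\int(G-\lambda)_+^2\le C\lambda^{-4\vartheta}$. So the set $\{G>2\lambda\}$ has measure at most $C\lambda^{-2-4\vartheta}$ in $\Omega\times(\tau,1)\times\T^d$, and $G\in L^{2+2\vartheta}$ as claimed.

\emph{Step 2 (Conclusion).} By localization in $\omega$, Step 1 shows that if $u_s\in L^q(\T^d)$ almost surely, then $u_t\in L^{(1+\vartheta)q}(\T^d)$ almost surely for deterministic times $t>s$ arbitrarily close to $s$. Start from $q=2$. After finitely many steps, $u_{t_*}\in L^{p_0}(\T^d)$ almost surely, with $t_*>0$ as small as we like. Now apply \eqref{eq:quant}, from time $t_*$, to the solutions $\one_{\{\|u_{t_*}\|_{L^{p_0}}\le R\}}u$, and let $R\to\infty$.
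\end{proof}

\section{Necessity of the bracket condition}\label{s:necessary}
For analytic vector fields, the failure of \eqref{eq:H} rules out every estimate of the form \eqref{eq:quant}, already for the model equation.

\begin{proposition}[Necessity of \eqref{eq:H}]\label{p:necessary}
Let $X_i,Y_k$ be real analytic and divergence-free, and suppose that \eqref{eq:H} fails. Let $a=\mathrm{Id}$ and $b=0$ in \eqref{eq:intro}. Then for all $p\ge2$, all $\gamma\in(0,1)$ and all sufficiently small $t>0$,
\[
\sup\bigl\{\E\|u_t\|^p_{C^\gamma(\T^d)}:u_0\in C^\infty(\T^d),\ \|u_0\|_{L^p}\le1\bigr\}=\infty .
\]
\end{proposition}

\subsection{Proof of Proposition \ref{p:necessary}}
Note first that the proof of Proposition \ref{p:wp} does not use \eqref{eq:H}. The ring of real analytic functions on $\T^d$ is Noetherian \cite{Frisch}. Hence \eqref{eq:finite} still holds for some $\kappa$, and so does \eqref{eq:pullback}. Since $\bA_t$ is invertible, the flows \eqref{eq:flow} preserve the family of spaces $\mathcal I(x)=\operatorname{span}\{V(x):V\in\mathcal I\}$. In particular they preserve the nonempty analytic set
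\[
\Sigma=\{x:\dim\mathcal I(x)<d\}.
\]

\emph{Case 1 ($\Sigma\ne\T^d$).} Then $\Sigma$ is a closed null set. There are smooth $u_0$ with arbitrarily small $L^p$-norm that equal one on $\Sigma$. The solution $u_t=S^1_{0,t}u_0$ is continuous and still equals one on $\Sigma$, so $\|u_t\|_{C^\gamma}\ge1$.

\emph{Case 2 ($\Sigma=\T^d$).} Near a point where $\dim\mathcal I(x)$ is maximal, these spaces form an involutive distribution of constant rank less than $d$. By the Frobenius theorem, there are an open set $O$ and a smooth function $\varphi$ on $O$ with $\nabla\varphi\ne0$ and $V\varphi=0$ for all $V\in\mathcal I$. By \eqref{eq:pullback}, $X_i(t)\varphi=0$ on $O$.

Let $u_0=\chi\cos(\lambda\varphi)$, where $0\ne\chi\in C_c^\infty(O)$ and $|\chi|\le1$. Then $|X(t)u_0|\le|X(t)\chi|$. The energy estimate for $v_t=u_t\circ\xi_t$ gives, for $t\le1$ and uniformly in $\lambda$,
\[
\E\|v_t-u_0\|_{L^2}^2\le\E\int_0^t\|X(s)u_0\|_{L^2}^2\,\dd s\le Ct .
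\]
As $\lambda\to\infty$, we have $u_0\to0$ weakly in $L^2$ and $\|u_0\|_{L^2}^2\to\frac12\|\chi\|_{L^2}^2$. So $\liminf_{\lambda\to\infty}\E\langle v_t,u_0\rangle>0$ for small $t$.

If the supremum in the proposition were finite, then $\E\|v_t\|_{H^{\gamma/2}}$ would stay bounded, by the moment bounds for $D\xi_t$. Since $u_0\to0$ in $H^{-\gamma/2}$, this is a contradiction. \qed

\section{Global H\"older continuous solutions to quasilinear SPDEs}\label{s:quasi}
We finally consider
\begin{equation}\label{eq:quasi}
\dd U=\bigl(X_i(\mathsf a^{ij}(t,x,U)X_jU)+Y_0U\bigr)\dd t+Y_kU\circ\dd w^k+\mathsf b^i_\ell(t,x,U)X_iU\,\dd\beta^\ell,\qquad U(0)=U_0 .
\end{equation}
Solutions are understood as in Section \ref{s:main}.

\begin{theorem}[Global H\"older continuous solutions]\label{t:quasi}
Assume \eqref{eq:H}. Let $\mathsf a,\mathsf b$ be progressively measurable and uniformly Lipschitz in their last argument, and let them satisfy \eqref{eq:parabolic}. Let $U_0\in C^{\gamma_0}(\T^d)$ be deterministic, with $\gamma_0\in(0,1)$. Then for every $T<\infty$, equation \eqref{eq:quasi} has a unique solution, and
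\[
\E\|U\|^p_{C^{1/p}([0,T]\times\T^d)}<\infty\qquad\text{for all }p\ge p_0/\gamma_0 .
\]
\end{theorem}

\subsection{Proof of Theorem \ref{t:quasi}}
We combine the usual $L^1$-contraction argument with Theorem \ref{t:quant}.

\emph{Step 1 (Uniqueness).} Let $u,u'$ solve \eqref{eq:intro} with the same initial value and with coefficients $(a,b)$ and $(a',b')$. Put $\Phi(z)=\sqrt{z^2+\delta^2}$, so that $z^2\Phi''(z)\le\delta$ and $\Phi''\le1/\delta$. We apply Lemma \ref{l:ito} to $(u-u')\circ\xi$ and use \eqref{eq:parabolic} and Young's inequality. This gives
\begin{equation}\label{eq:L1}
\E\|u_t-u_t'\|_{L^1}\le\delta+C\,\E\int_0^t\!\!\int\Phi''(u-u')\bigl(|a-a'|^2+|b-b'|^2\bigr)|Xu'|^2 .
\end{equation}
For two solutions of \eqref{eq:quasi}, the right-hand side is at most $C\delta$. Letting $\delta\to0$ proves uniqueness.

\emph{Step 2 (Existence).} Define $U^\eps$ by solving \eqref{eq:quasi} with the coefficients evaluated at $U^\eps((t-\eps)_+,x)$. This is a linear problem on each of the successive intervals of length $\eps$.

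Let $p\ge p_0/\gamma_0$. By \eqref{eq:quant0}, the variables $H_\eps=\|U^\eps\|_{C^{1/p}([0,T]\times\T^d)}$ are bounded in $L^p(\Omega)$. We also have $|U^\eps|\le\|U_0\|_{L^\infty}$. So in It\^o's formula for $\int(U^\eps)^2$, the martingale has quadratic variation at most $C\mathcal E_\eps$, where $\mathcal E_\eps=\int_0^T\!\int|XU^\eps|^2$. It follows that $\mathcal E_\eps$ is bounded in $L^2(\Omega)$.

For $\eps'\le\eps$, the coefficients of the equations for $U^\eps$ and $U^{\eps'}$ differ by at most
\[
C|U^\eps-U^{\eps'}|+C\eps^{1/p}(H_\eps+H_{\eps'}).
\]
Hence \eqref{eq:L1} yields
\[
\sup_{t\le T}\E\|U^\eps_t-U^{\eps'}_t\|_{L^1}\le C\delta+C\delta^{-1}\eps^{2/p}.
\]
Taking $\delta=\eps^{1/p}$, we see that $U^\eps$ converges boundedly and in measure to a progressive process $U$. The coefficients converge in the same sense, and $XU^\eps\to XU$ weakly in $L^2(\Omega\times(0,T)\times\T^d)$. Thus $U$ satisfies \eqref{eq:quasi}, and it has continuous paths in $L^2$ by Lemma \ref{l:ito}. The moment bound is \eqref{eq:quant0}. \qed

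\begin{thebibliography}{99}
\bibitem{ASV} A. Agresti, M. Sauerbrey and M. Veraar, \emph{A stochastic flow approach to De Giorgi--Nash--Moser estimates for SPDEs with smooth transport noise}, arXiv:2511.12692.
\bibitem{ADG} F. Anceschi, H. Dietert, J. Guerand, A. Loher, C. Mouhot and A. Rebucci, \emph{Poincar\'e inequality and quantitative De Giorgi method for hypoelliptic operators}, preprint, 2024.
\bibitem{BM} J.-M. Bismut and D. Michel, \emph{Diffusions conditionnelles I, II}, J. Funct. Anal. 44 (1981) and 45 (1982).
\bibitem{CM} M. Chaleyat-Maurel and D. Michel, \emph{Hypoellipticity theorems and conditional laws}, Z. Wahrsch. Verw. Gebiete 65 (1984).
\bibitem{DG15} K. Dareiotis and M. Gerencs\'er, \emph{On the boundedness of solutions of SPDEs}, Stoch. Partial Differ. Equ. Anal. Comput. 3 (2015).
\bibitem{DG17} K. Dareiotis and M. Gerencs\'er, \emph{Local $L_\infty$-estimates, weak Harnack inequality, and stochastic continuity of solutions of SPDEs}, J. Differential Equations 262 (2017).
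\bibitem{DeG} E. De Giorgi, \emph{Sulla differenziabilit\`a e l'analiticit\`a delle estremali degli integrali multipli regolari}, Mem. Accad. Sci. Torino 3 (1957).
\bibitem{DH} H. Dietert and J. Hirsch, \emph{Regularity for rough hypoelliptic equations}, arXiv:2209.08077.
\bibitem{Frisch} J. Frisch, \emph{Points de platitude d'un morphisme d'espaces analytiques complexes}, Invent. Math. 4 (1967).
\bibitem{GIMV} F. Golse, C. Imbert, C. Mouhot and A. Vasseur, \emph{Harnack inequality for kinetic Fokker--Planck equations with rough coefficients and application to the Landau equation}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 19 (2019).
\bibitem{GI} J. Guerand and C. Imbert, \emph{Log-transform and the weak Harnack inequality for kinetic Fokker--Planck equations}, J. Inst. Math. Jussieu 22 (2023).
\bibitem{Hairer} M. Hairer, \emph{On Malliavin's proof of H\"ormander's theorem}, Bull. Sci. Math. 135 (2011).
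\bibitem{Ho} L. H\"ormander, \emph{Hypoelliptic second order differential equations}, Acta Math. 119 (1967).
\bibitem{HWW} E. P. Hsu, Y. Wang and Z. Wang, \emph{Stochastic De Giorgi iteration and regularity of stochastic partial differential equations}, Ann. Probab. 45 (2017).
\bibitem{Kr} N. V. Krylov, \emph{H\"ormander's theorem for stochastic partial differential equations}, St. Petersburg Math. J. 27 (2016).
\bibitem{Kunita} H. Kunita, \emph{Stochastic Flows and Stochastic Differential Equations}, Cambridge University Press, 1990.
\bibitem{Kus} S. Kusuoka, \emph{Malliavin calculus revisited}, J. Math. Sci. Univ. Tokyo 10 (2003).
\bibitem{KS} S. Kusuoka and D. Stroock, \emph{Applications of the Malliavin calculus III}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 34 (1987).
\bibitem{LR} W. Liu and M. R\"ockner, \emph{Stochastic Partial Differential Equations: An Introduction}, Springer, 2015.
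\bibitem{Moser} J. Moser, \emph{A Harnack inequality for parabolic differential equations}, Comm. Pure Appl. Math. 17 (1964).
\bibitem{NSW} A. Nagel, E. M. Stein and S. Wainger, \emph{Balls and metrics defined by vector fields I: Basic properties}, Acta Math. 155 (1985).
\bibitem{Nash} J. Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. 80 (1958).
\bibitem{Norris} J. Norris, \emph{Simplified Malliavin calculus}, S\'eminaire de Probabilit\'es XX, Lecture Notes in Math. 1204, Springer, 1986.
\bibitem{Nualart} D. Nualart, \emph{The Malliavin Calculus and Related Topics}, 2nd ed., Springer, 2006.
\bibitem{PPe} A. Pascucci and A. Pesce, \emph{On stochastic Langevin and Fokker--Planck equations: the two-dimensional case}, J. Differential Equations 310 (2022).
\bibitem{PP} A. Pascucci and S. Polidoro, \emph{The Moser's iterative method for a class of ultraparabolic equations}, Commun. Contemp. Math. 6 (2004).
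\bibitem{RZ} C. Ren and T. Zhang, \emph{Well-posedness and regularity of stochastic heat equations on moving domains}, arXiv:2608.27166.
\bibitem{SC} L. Saloff-Coste, \emph{A note on Poincar\'e, Sobolev, and Harnack inequalities}, Int. Math. Res. Not. (1992).
\bibitem{WZ} W. Wang and L. Zhang, \emph{The $C^\alpha$ regularity of a class of non-homogeneous ultraparabolic equations}, Sci. China Ser. A 52 (2009).
\end{thebibliography}

\end{document}
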